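\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Nt}{N^{\rm trop}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\mult{\operatorname{mult}}
\newcommand\pr{\operatorname{pr}}
\newcommand\js{\operatorname{JS}}
\newcommand\dt{\operatorname{DT}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{rmk}{\par\medskip\noindent\textbf{Remark}.}{\par\medskip}
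\newenvironment{exm}{\par\medskip\noindent\textbf{Example}.}{\par\medskip}

\title[Exact wall-crossing and tropical curves]{Exact wall-crossing for TBA type equations\\ and tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterative solution of the TBA type equations of Gaiotto, Moore and Neitzke is a sum of integrals indexed by trees. Filippini and Stoppa showed that, for two charges and a primitive total class, the leading term in the jump of these integrals at a wall counts plane tropical curves. We compute the whole jump. The formula is exact at every radius, and holds in any rank and for any total class. All its coefficients are products of counts of rational tropical curves, and each curve arises with its own multiplicity. For a single tree the coefficients are those of Joyce and Song, as conjectured by Stoppa, provided coincident contours are symmetrised. We also obtain large radius asymptotics which are uniform across the wall, and a $q$-deformation.
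\end{abstract}

\maketitle

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{gmn} describe hyperk\"ahler metrics on certain torus fibrations by means of an integral equation of Thermodynamic Bethe Ansatz (TBA) type. The equation depends on a lattice $\Gamma$ with an integral skew form $\bra-,-\ket$, a central charge $Z\in\Hom(\Gamma,\C)$, a radius $R>0$ and a BPS spectrum. Its iterative solution is built from the \emph{instanton corrections}
\begin{equation}\label{correction}
G_T=\int\rho(\z,\z_r)\prod_{v\to w}\rho(\z_v,\z_w)\prod_{v\in I}X_{\alpha_v}(\z_v)\frac{d\z_v}{\z_v},
\end{equation}
where
\[
\rho(\z,\z')=\frac1{4\pi i}\frac{\z'+\z}{\z'-\z},\qquad X_\alpha(\z)=\exp\big(\pi R(\z^{-1}Z(\alpha)+\z\overline{Z(\alpha)})\big).
\]
Here $T$ is a tree with vertex set $I$ and root $r$, its edges $v\to w$ point away from the root, and its vertices carry charges $\alpha_v\in\Gamma$. The variable $\z_v$ runs from $0$ to $\infty$ along the ray $\ell_{\alpha_v}(Z)=\R_{<0}Z(\alpha_v)$. We write $f_\beta$ for the correction with a single vertex of charge $\beta$. Apart from elementary factors, recalled in section \ref{TBAsection}, $G_T$ enters the solution with the weight
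\[
W_T=\prod_{v\to w}\bra\alpha_v,\alpha_w\ket .
\]
The integral \eqref{correction} jumps when $Z$ crosses a wall on which the rays of two adjacent vertices coincide.

Filippini and Stoppa \cite{fs} found tropical curves in these jumps. They take the $\alpha_v$ to be positive multiples of two classes $\gamma,\eta$ with $\bra\gamma,\eta\ket=1$, so that the charges define a tropical degree ${\bf w}$, and they assume that $\beta=\sum\alpha_v$ is primitive. Their Theorem B says that, in the weighted sum of the jumps over trees of degree ${\bf w}$, the coefficient of the leading term $f_\beta$ is the count $\Nt({\bf w})$ of plane tropical curves of Gross, Pandharipande and Siebert \cite{gps}, up to a normalising factor. The rest of the jump goes into two error terms. Filippini, Garcia-Fernandez and Stoppa \cite[Theorems 1.1, 1.2]{fgs} developed this for the flat sections of irregular connections, again in rank two and for the leading term.

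Two questions are left open in the introduction of \cite{fs}. One is whether connected curves suffice when $\beta$ is not primitive. The other is whether corrections involving $m\ge3$ charges lead to an enumerative problem for tropical curves in $\R^m$. A third question is Stoppa's conjecture \cite[Conjecture 1]{stoppa} that the contribution of each single tree equals its contribution to the Joyce--Song wall-crossing formula \cite{js}. We answer all three by computing the jump exactly.

\medskip
Fix any finite family of charges $(\alpha_v)_{v\in I}$, a root $r\in I$, a central charge $Z^0$ with all $Z^0(\alpha_v)\ne0$, and $\z\in\C$ off the rays $\ell_{\alpha_v}(Z^0)$. For $Z^+,Z^-,Z$ near $Z^0$, let $G^\pm_T(Z)$ be the integral \eqref{correction} with the rays of $Z^\pm$ and the integrand of $Z$. This is the real analytic continuation in $Z$ of the correction at $Z^\pm$. If some rays coincide, we pull them apart and average over their possible orders, as in \cite{ab}. Put
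\[
\G^\pm_I(Z)=\sum_TW_T\,G_T^\pm(Z),
\]
summing over all trees on $I$ rooted at $r$. The jump considered in \cite{fs} is $\G_I^+(Z^+)-\G_I^-(Z^-)$. It differs from $\G^+_I(Z^-)-\G^-_I(Z^-)$ by $O(|Z^+-Z^-|)$.

Write $\alpha_A=\sum_{v\in A}\alpha_v$. A nonempty set $A\subset I$ is \emph{aligned} if the $Z^0(\alpha_v)$, $v\in A$, lie on one ray. A partition $P$ of $I$ is aligned if its blocks are. It then defines a new family of charges $(\alpha_A)_{A\in P}$, rooted at the block containing $r$, and hence functions $\G_P^\pm$. We say that $P$ is \emph{admissible} for $T$ if moreover each block $A$ spans a connected subtree $T_A$. Contracting these subtrees gives a tree $T/P$.

In the first two results $Z^+$ and $Z^-$ lie just before and just after $Z^0$ on a $C^1$ path $Z^\tau$ which is transverse to the walls, in the sense of \eqref{transverse}. Any number of walls may pass through $Z^0$. To an aligned set $A$ and a general choice $\dd$ of constraints on the ends we attach a finite set $\Sc(A)$ of connected rational tropical curves in the real span of the $\alpha_v$, $v\in A$. These curves have incoming ends $\alpha_v$ and one outgoing end. Each has a multiplicity $\mult(\Upsilon)$, which is a product of pairings over its vertices, and we put $\Nt(A)=\sum_{\Upsilon\in\Sc(A)}\mult(\Upsilon)$. In the setting of \cite{fs} one has $\Nt(I)=\Nt({\bf w})$.

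\medskip\noindent\textbf{Lemma A} (Lemma \ref{LemmaA}). \emph{There are explicit signs $\eps(T,\Upsilon)\in\{0,\pm1\}$ such that for every tree $T$
\[
G_T^{\rm in}=\sum_{P\ {\rm admissible}}\ \prod_{A\in P}\Big(\sum_{\Upsilon\in\Sc(A)}\eps(T_A,\Upsilon)\Big)\,G^{\rm out}_{T/P}.
\]
Here $G^{\rm in},G^{\rm out}$ are the corrections before and after the wall, and rays which do not separate to first order in $\tau$ are ordered by $\dd$. Each inner sum equals $0$ or $\pm1$ and is given by a product over the edges of $T_A$. For every single curve $\Upsilon\in\Sc(A)$, the sum over trees on $A$ with a fixed root is
\[
\sum_TW_T\,\eps(T,\Upsilon)=\mult(\Upsilon).
\]}

\noindent\textbf{Theorem B} (Theorem \ref{TheoremB}). \emph{For every $R>0$ and every $Z$ near $Z^0$,
\begin{equation}\label{main}
\G^+_I(Z)=\sum_{P\ {\rm aligned}}\ \prod_{A\in P}\Nt(A)\ \G_P^-(Z).
\end{equation}
In particular, if $I$ is aligned and $\beta=\alpha_I$, primitive or not, there is $c>0$ such that for $R\geq1$
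\begin{equation}\label{leading}
\G^+_I(Z^-)=\Nt(I)\,f_\beta(Z^-)+O\big(e^{-2\pi R(|Z^-(\beta)|+c)}\big).
\end{equation}}

Thus only connected curves contribute to the leading term, and the disconnected ones account for all the rest of the jump. The proof is a direct computation with residues. Unlike the one in \cite{fs}, it uses neither the Kontsevich--Soibelman formula nor the results of \cite{gps}.

\begin{exm}
Take the non-primitive degree ${\bf w}=(1+1,1+1)$ in the setting of \cite{fs}. If we list the charge of the root first, \eqref{main} reads
\begin{align*}
\G^+_{\gamma;\gamma,\eta,\eta}-\G^-_{\gamma;\gamma,\eta,\eta}={}&2f_{2\gamma+2\eta}+2\G^-_{2\gamma+\eta;\eta}+\G^-_{\gamma+2\eta;\gamma}+\G^-_{\gamma;\gamma+2\eta}\\
&+2\G^-_{\gamma+\eta;\gamma,\eta}+2\G^-_{\gamma;\gamma+\eta,\eta}.
\end{align*}
The first coefficient is $\Nt(1+1,1+1)=2$. A pair of tropical lines would give a singular integral, with two vertices on the ray of $\gamma+\eta$. It drops out because its weight is $\bra\gamma+\eta,\gamma+\eta\ket=0$.
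\end{exm}

Next we allow arbitrary $Z^\pm$ near $Z^0$, possibly on walls. For a tree $T$ on an aligned set with $n$ elements put
\begin{equation}\label{JSdef}
\js(T)=\frac1{2^{n-1}}\sum_{(v_1,\dots,v_n)}U(\alpha_{v_1},\dots,\alpha_{v_n})\prod_{v_a\to v_b}\sgn(b-a).
\end{equation}
The sum is over all orderings of the vertices, and $U$ is Joyce's coefficient for the change of stability from $\arg Z^+$ to $\arg Z^-$. Up to the same elementary factors as before, $W_T\js(T)$ is the contribution of all the orientations of $T$ to the Joyce--Song formula.

\medskip\noindent\textbf{Theorem C} (Theorem \ref{TheoremC}). \emph{For every tree $T$, every $R>0$ and all $Z^\pm,Z$ near $Z^0$,
\begin{equation}\label{JSmain}
G_T^+(Z)=\sum_{P\ {\rm admissible}}\ \prod_{A\in P}\js(T_A)\ G^-_{T/P}(Z).
\end{equation}}

The coefficient of $f_\beta$ is therefore $\js(T)$, which is Stoppa's conjecture. As he points out, in general the conjecture needs a rule for singular integrals. Our rule is the symmetrisation above, and Corollary \ref{singular} turns it into a rational value for each singular integral. The limit $R\to\infty$ cannot serve instead: we give a tree for which $G^+_T(Z^-)/f_\beta(Z^-)$ tends to $\frac14+\frac1{2\pi}\arcsin\frac13$, while $\js(T)=\frac13$.

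The estimate \eqref{leading} degenerates as $Z^-$ approaches the wall. Our last result is uniform, and it shows that the corrections themselves count tropical curves.

\medskip\noindent\textbf{Theorem D} (Theorem \ref{TheoremD}). \emph{In the setting of Theorem B let $I$ be aligned. Uniformly for $R\geq1$ and $Z$ near $Z^0$,
\[
\G_I^+(Z)=\EE\Big[\sum_{\Upsilon\in\Sc_0(I)}\mult(\Upsilon)\Big]f_\beta(Z)+O\big(R^{-1}e^{-2\pi R|Z(\beta)|}\big).
\]
Here $\Sc_0(I)$ consists of the curves whose vertices lie in a fixed half-space, and the ends $\dd$ have an explicit Gaussian distribution depending on $Z$ and $R$.}

\medskip
For general $\z$ the function $f_\beta$ has order $R^{-1/2}e^{-2\pi R|Z(\beta)|}$. The expectation passes from $0$ to $\Nt(I)$ in a layer of width $R^{-1/2}$ around the wall.

\begin{rmk}
The tropical counts themselves are not new. Refined counts in higher dimension, with ends constrained by a $2$-form, were studied by Mandel \cite{mandel} and Blomme \cite{blomme}, who proved their invariance. Plane curves with real slopes, such as our projections, appear in \cite{lp}. On the analytic side, the closest work we know is that of Alexandrov and Pioline \cite{ap}. In a large volume limit, where the integrands are Gaussian, they evaluate tree integrals by generalised error functions, and show that their discontinuities cancel against those of attractor flow tree indices. Products of signs over the edges of a tree, like \eqref{chi} below, also appear there. For two particles the error function profile is discussed in \cite{pioline}.
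\end{rmk}

Section \ref{TBAsection} contains the residue calculus. Lemma A and Theorem B are proved in section \ref{tropicalSection}, Theorem C in section \ref{JSsection} and Theorem D in section \ref{radiusSection}. Section \ref{qSection} gives the $q$-deformation of Theorem B. As in \cite{fs} we work one degree at a time, and we do not discuss the convergence of the sum over all degrees.

\section{The TBA type equation and its residues}\label{TBAsection}

In terms of the rational invariants $\dt(\alpha)=\sum_{k|\alpha}k^{-2}\Omega(\alpha/k)$ of a BPS spectrum $\Omega$, the equation of \cite{gmn} is
\[
\psi_\alpha(\z)=X_\alpha(\z)e_\alpha\exp\Big(-\sum_{\alpha'}\dt(\alpha')\bra\alpha,\alpha'\ket\int_{\ell_{\alpha'}}\frac{d\z'}{\z'}\rho(\z,\z')\psi_{\alpha'}(\z')\Big),
\]
where $e_\alpha e_{\alpha'}=(-1)^{\bra\alpha,\alpha'\ket}e_{\alpha+\alpha'}$. For the formal iterative solution the exponent is
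\[
-\sum_T\bra\alpha,\alpha_r\ket\frac{(-1)^{|I|-1}\prod_v\dt(\alpha_v)e_{\alpha_v}}{|\Aut(T)|}\,W_TG_T,
\]
summed over isomorphism classes of decorated rooted trees \cite[Section 2]{fs}. The numerator depends only on the charges. For fixed charges and a fixed charge at the root, the sum of $W_TG_T/|\Aut(T)|$ is $\G_I$ divided by the number of permutations of $I\setminus\{r\}$ which preserve the charges. Up to sign conventions, these two factors make up the normalisation $\prod w_{ij}^{-2}/\Aut({\bf w}')$ in \cite[Theorem B]{fs}. We omit them from now on.

Around each of the rays $\ell_{\alpha_v}(Z^0)$ choose a closed sector $\Sigma_v\subset\C^*$ of opening less than $\pi/2$. We require that equal rays have equal sectors, that distinct rays have disjoint sectors, and that no sector contains $\z$. Let $\U$ be the neighbourhood of $Z^0$ in which each $\ell_{\alpha_v}(Z)$ lies in the interior of $\Sigma_v$. Sectors are convex, so the same choices serve for the family $(\alpha_A)_{A\in P}$ of an aligned partition. We only compare arguments within one sector.

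An edge $e=(v\to w)$ is \emph{critical} if $\Sigma_v=\Sigma_w$. Choose rays $\ell_v$ in the interior of $\Sigma_v$, distinct for adjacent vertices. For a critical edge set $s_e=\sgn(\arg\ell_v-\arg\ell_w)$. Since $T$ is a tree, every vector of signs $s$ arises in this way.

\begin{lem}\label{residue}
For $Z\in\U$ the integral \eqref{correction} over $\prod\ell_v$ converges absolutely, is real analytic in $Z$, and depends on the rays only through $s$. Denote it by $G_T^s$. If $e$ is critical and $s$ is a choice of signs on the other critical edges, then
\begin{equation}\label{res}
G_T^{s,\,s_e=+1}-G_T^{s,\,s_e=-1}=G^s_{T/e}.
\end{equation}
\end{lem}

\begin{proof}
On $\Sigma_v$ we have $|X_{\alpha_v}(\z_v)|\le\exp(-cR(|\z_v|+|\z_v|^{-1}))$, with $c>0$ locally uniform in $Z$. The kernel $\rho$ is bounded on a pair of distinct rays. This gives convergence and analyticity. By Cauchy's theorem it also shows that the integral is locally constant in the angles of the rays. The angles with given signs form a convex set, so the integral depends only on $s$.

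Let $e=(v\to w)$. Choose rays for $T/e$ with signs $s$, give $v$ the ray of the contracted vertex, and put $\ell_w$ just clockwise or just counterclockwise of $\ell_v$. The first contour minus the second encircles the pole $\z_w=\z_v$ positively, and it encircles no other pole. The residue of $\rho(\z_v,\z_w)d\z_w/\z_w$ there is $1/2\pi i$, and $X_{\alpha_v}X_{\alpha_w}=X_{\alpha_v+\alpha_w}$. This proves \eqref{res}.
\end{proof}

Let $G^{\rm pv}_T$ be the average of $G_T^s$ over all $s$. For a set $F$ of critical edges, \eqref{res} shows that the average of $G^s_T\prod_{e\in F}s_e$ is $2^{-|F|}G^{\rm pv}_{T/F}$. Hence we have the Plemelj formula
\begin{equation}\label{plemelj}
G_T^s=\sum_F\Big(\prod_{e\in F}\frac{s_e}2\Big)G^{\rm pv}_{T/F}.
\end{equation}
Sets of critical edges correspond bijectively to admissible partitions.

We shall need to speak of the coefficient of $f_\beta$ in an expansion. Let $\V_T$ be the vector space with a basis of symbols $G^{\rm pv}_{T/P}$, for $P$ admissible, and define elements $G^s_{T/P}\in\V_T$ by \eqref{plemelj}. These elements satisfy \eqref{res}. We call an identity \emph{formal} if it holds in $\V_T$. Every linear consequence of the relations \eqref{res} is formal, and formal identities hold for the integrals.

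Suppose now that $I$ is aligned, with $\beta=\alpha_I$. For $e=(v\to w)$ let $I_e$ consist of $w$ and its descendants. For $Y\in\R^I$ write $Y(A)=\sum_{v\in A}Y_v$, and let $H=\{Y:Y(I)=0\}$. For $Y\in H$ put
\begin{equation}\label{chi}
\chi^s_T(Y)=\prod_{e}\tfrac12\big(s_e+\sgn Y(I_e)\big).
\end{equation}

\begin{lem}\label{test}
Let $M\in\R_{>0}^I$ and $Y\in H$, with $Y(I_e)\neq0$ for all $e$. Consider a formal identity $G^s_T=\sum_kc_kG^{s_k}_{T/P_k}$. Suppose that on each edge $A\to B$ of $T/P_k$ the sign $s_k$ is that of $Y(A)/M(A)-Y(B)/M(B)$, whenever this number is not zero. Then the coefficients of the terms with one vertex add up to $\chi_T^s(Y)$.
\end{lem}

\begin{proof}
Define a linear functional on $\V_T$ by sending $G^{\rm pv}_{T/P}$ to the product of $\frac12\sgn Y(I_e)$ over the edges of $T/P$. By \eqref{plemelj} it sends $G^{s'}_{T/P}$ to $\chi^{s'}_{T/P}(Y)$ for any $s'$, and it sends $f_\beta$ to $1$. It remains to see that it kills the terms with $|P_k|\geq2$. Write $y_A=Y(A)/M(A)$. Summing by parts over the edges of $T/P_k$, and using $Y(I)=0$, we get
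\[
\sum_{e=(A\to B)}(y_B-y_A)Y(I_e)=\sum_{A\in P_k}y_AY(A)=\sum_{A\in P_k}\frac{Y(A)^2}{M(A)}>0.
\]
So on some edge $\sgn(y_A-y_B)=-\sgn Y(I_e)$, and the corresponding factor in \eqref{chi} vanishes.
\end{proof}

\section{Instanton corrections and tropical curves}\label{tropicalSection}

Let $Z^\tau$ be a $C^1$ path passing through $Z^0$ at $\tau=0$. For an aligned set $A$ put
\[
m_A=|Z^0(\alpha_A)|,\qquad\mu_A=\frac{d}{d\tau}\Big|_{\tau=0}\arg Z^\tau(\alpha_A).
\]
Let $\Gamma_A$ be the real span of the $\alpha_v$, $v\in A$, and let $u$ be the unit complex number with $uZ^0(\alpha_A)>0$. The linear map
\[
\pr=\big(uZ^0,\ \Im(u\,\partial_\tau Z^\tau|_{\tau=0})\big):\Gamma_A\to\R^2
\]
sends $\alpha_B$ to $m_B(1,\mu_B)$ for nonempty $B\subset A$. In particular $m_A=\sum_{v\in A}m_v$ and $m_A\mu_A=\sum_{v\in A}m_v\mu_v$.

By a \emph{pair} we mean two disjoint nonempty subsets $A,B\subset I$ whose union is aligned. A pair with $\bra\alpha_A,\alpha_B\ket\ne0$ defines a wall $\arg Z(\alpha_A)=\arg Z(\alpha_B)$ through $Z^0$. We assume that the path is transverse to these walls: for all pairs,
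\begin{equation}\label{transverse}
\bra\alpha_A,\alpha_B\ket\ne0\ \Longrightarrow\ \mu_A\ne\mu_B.
\end{equation}
We take $Z^+,Z^-\in\U$ on the path, at negative and positive $\tau$ respectively. They are chosen so close to $Z^0$ that $\arg Z^\pm(\alpha_A)-\arg Z^\pm(\alpha_B)$ has the sign of $\mp(\mu_A-\mu_B)$ for every pair with $\mu_A\ne\mu_B$.

\medskip\noindent\textbf{The ends.} For $b\in\R^I$ and aligned $A$ put
\[
b_A=\frac1{m_A}\sum_{v\in A}m_vb_v,\qquad y_A(t)=b_A+\mu_At .
\]
Let $\dd_v$ be the graph of $y_v$ in the $(t,y)$ plane. A pair with $\mu_A\ne\mu_B$ has a \emph{crossing time}, at which $y_A=y_B$. We say that $b$, or $\dd$, is \emph{general} if $b_A\ne b_B$ for all pairs, and distinct unordered pairs have distinct crossing times. The crossing time is a linear form in $b$ whose coefficients are positive on one of $A,B$, negative on the other and zero elsewhere. So it determines the pair, and general $b$ form the complement of finitely many hyperplanes. Fix a general $b$.

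\medskip\noindent\textbf{The curves.} Let $A$ be aligned, with $|A|\geq2$. Consider a trivalent tree with one incoming end for each $v\in A$ and one outgoing end. Direct all edges towards the outgoing end, and label each edge by the set $B$ of incoming ends behind it. A tropical curve $\Upsilon$ is a map from such a tree to $\Gamma_A$ which sends the edge $B$ to a nontrivial segment, or half-line, in the direction $\alpha_B$. With $\alpha_B$ as weighted direction it is balanced. Let $\Sc(A)$ be the set of curves for which $\pr$ maps each end $v$ into $\dd_v$, taken up to translation by $\ker\pr$. For $|A|=1$ we let $\Sc(A)$ consist of one line without vertices.

The function $y_{B\cup B'}$ is a weighted average of $y_B$ and $y_{B'}$. So, by induction, the edge $B$ projects into the graph of $y_B$, and $t$ increases along it. The two incoming edges at a vertex $V$ project into distinct lines which meet. Their labels can therefore be named $A_V,B_V$ so that $\mu_{A_V}<\mu_{B_V}$. We set
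\[
\mult(\Upsilon)=\prod_V\bra\alpha_{A_V},\alpha_{B_V}\ket,\qquad\Nt(A)=\sum_{\Upsilon\in\Sc(A)}\mult(\Upsilon).
\]
In the setting of \cite{fs} we have $\mu_\gamma<\mu_\eta$, the map $\pr$ is an isomorphism, and $\bra\alpha_{A_V},\alpha_{B_V}\ket=|\det(\alpha_{A_V},\alpha_{B_V})|$. So $\mult$ is Mikhalkin's multiplicity and $\Nt(I)=\Nt({\bf w})$.

Conversely, a plane curve whose edges lie on these graphs, with $t$ increasing, lifts to $\Gamma_A$ uniquely up to $\ker\pr$. Indeed $\pr$ is onto as soon as there is a vertex, and the projection determines the lengths of the edges. Let $\Sc_t(A)\subset\Sc(A)$ consist of the curves whose vertices all project to times less than $t$. For $|A|\ge2$ it is empty when $t\ll0$. It changes only when $t$ passes the crossing time of a pair with $B\cup B'=A$, and then it gains exactly one curve for each element of $\Sc_t(B)\times\Sc_t(B')$.

\medskip\noindent\textbf{The signs.} For a rooted tree $T$ on $A$ and $\Upsilon\in\Sc(A)$ put
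\[
\eps(T,\Upsilon)=\prod_V\big(\#\{\text{edges of $T$ from $A_V$ to $B_V$}\}-\#\{\text{edges of $T$ from $B_V$ to $A_V$}\}\big).
\]
Each of the $|A|-1$ edges of $T$ joins $A_V$ and $B_V$ for exactly one of the $|A|-1$ vertices $V$. Hence $\eps(T,\Upsilon)=\pm1$ if every $V$ receives exactly one edge, and $\eps(T,\Upsilon)=0$ otherwise.

In particular, suppose that the last vertex of $\Upsilon$ joins $\Upsilon'\in\Sc(B)$ and $\Upsilon''\in\Sc(B')$, with $\mu_B<\mu_{B'}$. Then $\eps(T,\Upsilon)$ vanishes unless $T_B$ and $T_{B'}$ are connected, and in that case
\begin{equation}\label{epsrec}
\eps(T,\Upsilon)=\kappa\,\eps(T_B,\Upsilon')\,\eps(T_{B'},\Upsilon'').
\end{equation}
Here $\kappa=1$ if the remaining edge of $T$ goes from $B$ to $B'$, and $\kappa=-1$ otherwise. We write
\[
n_t(T)=\sum_{\Upsilon\in\Sc_t(A)}\eps(T,\Upsilon).
\]

The idea of reading successive residues as the vertices of a tropical curve comes from \cite{fs}, where the rays are moved one at a time. We move them all at once, keeping the ray of a vertex $A$ in the position $y_A(t)$ relative to the others. So, when $t$ is not a crossing time, let $s(t)$ be the signs $\sgn(y_A(t)-y_B(t))$ on the critical edges $A\to B$ of any $T/P$. We write $s^{\rm in},s^{\rm out}$ for their values at $t\ll0$ and $t\gg0$, and $G^{\rm in},G^{\rm out}$ for the corresponding integrals. On an edge with $\mu_A\ne\mu_B$ these are the signs defined by the rays of $Z^+$ and $Z^-$ respectively.

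\begin{lem}\label{LemmaA}
Suppose that $t$ is not a crossing time.
\begin{enumerate}
\item For every rooted tree $T$ on $I$ there is a formal identity
\begin{equation}\label{flow}
G^{\rm in}_T=\sum_{P\ {\rm admissible}}\ \prod_{A\in P}n_t(T_A)\ G^{s(t)}_{T/P}.
\end{equation}
\item If $I$ is aligned, then $n_t(T)=\chi_T^{s^{\rm in}}(Y)$, where $Y_v=m_v(y_v(t)-y_I(t))$.
\item If $\Upsilon\in\Sc(A)$, then $\sum_TW_T\,\eps(T,\Upsilon)=\mult(\Upsilon)$. The sum is over the trees on $A$ with a given root, and each term is independent of the root.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $t\ll0$ only the partition into singletons contributes, and the identity is trivial. We show that the right hand side does not change when $t$ passes the crossing time $t_*$ of a pair $A,B$, with $\mu_A<\mu_B$. Only two things can change at $t_*$: the number $n_t(T_{A\cup B})$, and the sign on an edge joining the blocks $A$ and $B$. Neither does unless $T_A$ and $T_B$ are connected and joined by an edge $e$. Assume this, and put $\kappa=1$ if $e$ goes from $A$ to $B$, and $\kappa=-1$ otherwise.

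Merging $A$ and $B$ is a bijection $P\mapsto P'$ from the admissible partitions containing $A$ and $B$ to those containing $A\cup B$. Fix such a $P$ and put $c=\prod_{C\in P}n_{t_*}(T_C)$. The difference $y_A-y_B$ passes from positive to negative, so $s_e$ passes from $\kappa$ to $-\kappa$. At $t_*$ we have $y_A=y_B=y_{A\cup B}$, and no other pair crosses. So, for $t$ near $t_*$, the signs on the other critical edges of $T/P$ are constant and equal to the signs $s(t)$ of $T/P'$. By \eqref{res} the term of $P$ changes by $-\kappa c\,G^{s(t)}_{T/P'}$.

By \eqref{epsrec} and the description of $\Sc_t$, the number $n_t(T_{A\cup B})$ changes by $\kappa\,n_{t_*}(T_A)n_{t_*}(T_B)$. So the term of $P'$ changes by $\kappa c\,G^{s(t)}_{T/P'}$, and the two changes cancel.

(2) Apply Lemma \ref{test} to \eqref{flow}, with $M_v=m_v$. We have $Y(A)/M(A)=y_A(t)-y_I(t)$. Moreover $Y(I_e)\ne0$, because $y_{I_e}(t)\neq y_{I\setminus I_e}(t)$.

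(3) The trees with $\eps(T,\Upsilon)\ne0$ correspond bijectively to the choices of one element $(v,w)\in A_V\times B_V$ for each $V$. Indeed, by induction along $\Upsilon$, every such choice gives a tree. Whichever way it is directed, the edge $\{v,w\}$ contributes the factor $\bra\alpha_v,\alpha_w\ket$ to $W_T\,\eps(T,\Upsilon)$. So the sum equals
\[
\prod_V\ \sum_{v\in A_V,\,w\in B_V}\bra\alpha_v,\alpha_w\ket=\mult(\Upsilon).\qedhere
\]
\end{proof}

Lemma A is the case $t\gg0$. The analogue of (3) for the construction of \cite{fs} was observed there in the example of degree $(1+1,1+2)$.

\begin{thm}\label{TheoremB}
The identity \eqref{main} holds for all $R>0$ and $Z\in\U$, and the numbers $\Nt(A)$ do not depend on the general choice of $\dd$. If $I$ is aligned, then \eqref{leading} holds.
\end{thm}

\begin{proof}
Multiply \eqref{flow}, for $t\gg0$, by $W_T$ and sum over $T$. Fix an aligned partition $P$. A tree $T$ for which $P$ is admissible amounts to the following data: a tree $T_A$ on each block, a tree $\overline T=T/P$ on the set $P$, and an element $(v,w)\in A\times B$ for each edge $A\to B$ of $\overline T$.

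The integral $G^{\rm out}_{T/P}$ depends only on $\overline T$. By Lemma \ref{LemmaA}(3), the sum of $W_{T_A}n_t(T_A)$ over $T_A$ is $\Nt(A)$, wherever $T_A$ is rooted. By bilinearity, the sum over the elements $(v,w)$ of the remaining factors of $W_T$ is $W_{\overline T}$. Therefore
\[
\sum_TW_TG_T^{\rm in}=\sum_{P\ {\rm aligned}}\ \prod_{A\in P}\Nt(A)\sum_{\overline T}W_{\overline T}\,G^{\rm out}_{\overline T}.
\]
By \eqref{transverse}, a tree of nonzero weight has $\mu_A\ne\mu_B$ on each critical edge $A\to B$. For such a tree adjacent rays are distinct at $Z^\pm$, and $G^{\rm in}=G^+$, $G^{\rm out}=G^-$. This proves \eqref{main}.

Now let $I$ be aligned. The term $P=\{I\}$ of \eqref{main} is $\Nt(I)f_\beta$. The functions $\G^\pm$ do not involve $\dd$, and $f_\beta\ne0$ for $\z=0$. So $\Nt(I)$ is independent of $\dd$, by induction on $|I|$.

Finally take $Z=Z^-$, $|P|\geq2$ and $W_{\overline T}\ne0$. The kernels in $G^-_{\overline T}$ are bounded. On the ray $\ell_\alpha(Z)$ we have $X_\alpha(\z')=\exp(-2\pi R|Z(\alpha)|\cosh\log|\z'|)$. Hence $|G^-_{\overline T}|\le C\exp(-2\pi R\sum_{A\in P}|Z(\alpha_A)|)$ for $R\geq1$. Adjacent rays are distinct, so $\sum_A|Z(\alpha_A)|>|Z(\beta)|$. This gives \eqref{leading}.
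\end{proof}

\begin{exm}
Take three aligned charges with $\mu_1<\mu_2<\mu_3$, and put $k_{vw}=\bra\alpha_v,\alpha_w\ket$. Parts (2) and (3) of Lemma \ref{LemmaA} give
\[
\Nt(I)=\begin{cases}k_{12}(k_{13}+k_{23})&\text{if }\mu_2>\mu_I,\\ k_{23}(k_{12}+k_{13})&\text{if }\mu_2<\mu_I.\end{cases}
\]
So in higher rank the count depends on the direction of the path, and it can have either sign.
\end{exm}

\begin{rmk}
Suppose that $I$ is aligned and that $\bra\alpha_v,\alpha_w\ket\ge0$ whenever $\mu_v<\mu_w$, as in \cite{fs}. Let $\mathcal Q$ be the acyclic quiver with $\bra\alpha_v,\alpha_w\ket$ arrows $v\to w$ for all such $v,w$. Take $Y$ as in Lemma \ref{LemmaA}(2), with $t\gg0$. That lemma shows that $\Nt(I)$ is the number of spanning trees of $\mathcal Q$ such that $Y$ is positive on the target side of each arrow. These trees index the torus fixed points in the toric moduli space of $Y$-stable representations of dimension $(1,\dots,1)$ \cite{hille}. So $\Nt(I)$ is the Euler characteristic of that space. For primitive plane degrees this is due to Reineke, Stoppa and Weist \cite{rsw}. Such quiver invariants are related to log Gromov--Witten invariants of toric varieties in \cite{arbo}.
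\end{rmk}

\begin{rmk}
The path can be dispensed with. The proofs of (1) and (3) only use the numbers $m_v>0$, $\mu_v$, $b_v$ and the plane curves they define. Let $Z^\pm\in\U$ be any two central charges off the walls. Put $\mu_v=-\arg Z^+(\alpha_v)$, write $uZ^-(\alpha_v)=m_v(1+ib_v)$, and perturb $b$ slightly. On trees of nonzero weight, $s^{\rm in}$ and $s(0)$ are then the signs defined by $Z^+$ and $Z^-$. So \eqref{main} holds, by the same proof, with $\Nt(A)$ replaced by the weighted count of the plane curves whose vertices lie in $\{t<0\}$.
\end{rmk}

\section{The Joyce--Song coefficients}\label{JSsection}

In this section $Z^\pm\in\U$ are arbitrary, and $\phi^\pm(A)=\arg Z^\pm(\alpha_A)$. An ordering of the vertices of $T$ induces signs: $s_e=1$ exactly when the source of $e$ comes before its target. The definition of $G_T^\pm$ can then be stated as follows. Order the vertices in each sector by decreasing $\phi^\pm$, break ties uniformly at random, and take the expectation of $G^s_T$.

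We first recall the coefficients $U$. Suppose that $I$ is aligned. Consider the free associative $\Q$-algebra on letters $x_v$, $v\in I$, modulo the words with a repeated letter. It is graded by the subsets of $I$, and we write $g_A$ for the component of degree $A$ of an element $g$. There are unique elements $u_A$ of degree $A\neq\emptyset$ such that
\begin{equation}\label{factor}
g:=\prod_{\phi}\exp\Big(\sum_{\phi^+(v)=\phi}x_v\Big)=\prod_\phi\exp\Big(\sum_{\phi^-(A)=\phi}u_A\Big),
\end{equation}
where $\phi$ decreases from left to right in both products. Indeed, by the Baker--Campbell--Hausdorff formula, \eqref{factor} expresses $u_A$ as $(\log g)_A$ plus a Lie polynomial in the $u_B$ with $B\subsetneq A$. This also shows that $u_A$ is a Lie element, and that it does not depend on the ambient set $I$.

The coefficient of $x_{v_1}\cdots x_{v_n}$ in $u_I$ is the number $U(\alpha_{v_1},\dots,\alpha_{v_n})$ of \cite[Section 3.3]{js}. This is well known, and we include the short argument, which is Reineke's inversion \cite{reineke}. Fix $\phi_0$, and split the second product in \eqref{factor} as $g_>g_=g_<$ according to the sign of $\phi-\phi_0$. The nonconstant components of $g_>^{-1}$ have phase $\phi^->\phi_0$. Those of $g_>^{-1}g$ have phase at most $\phi_0$, and the ones of phase $\phi_0$ are the components of $g_=$. Solving recursively for $g_>^{-1}$ gives, for $\phi^-(A)=\phi_0$,
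\[
(g_=)_A=\sum(-1)^{k-1}g_{A_1}\cdots g_{A_k}.
\]
The sum is over ordered partitions of $A$ with $\phi^-(A_1\cup\dots\cup A_j)>\phi_0$ for $j<k$. If $\phi^+$ is constant on $B$, let $\delta_B$ be the average of the words of degree $B$. Substituting the first product in \eqref{factor}, we find that $(g_=)_A$ is the sum of the products $\delta_{B_1}\cdots\delta_{B_l}$ of degree $A$ with coefficients
\begin{equation}\label{S}
\prod_{j<l}\Big({\bf1}[\phi^+(B_j)>\phi^+(B_{j+1})]-{\bf1}[\phi^-(B_1\cup\dots\cup B_j)>\phi_0]\Big).
\end{equation}
This is Joyce's coefficient $S$, and expanding $\log g_=$ gives the formula which defines $U$ in \cite{js}.

For a directed forest $F$ with vertex set $A$, define a linear functional $\lambda_F$ on the elements of degree $A$ by
\[
\lambda_F(x_{v_1}\cdots x_{v_k})=\prod_{v_a\to v_b}\tfrac12\sgn(b-a).
\]
Then \eqref{JSdef} says that $\js(T)=\lambda_T(u_I)$. On Lie elements $\lambda_T$ is a form of the pairing between graphs and trees in \cite{sinha}. If $z_1,\dots,z_k$ are homogeneous, of degrees $A_1,\dots,A_k$ forming a partition of $A$, then
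\begin{equation}\label{product}
\lambda_F(z_1\cdots z_k)=\prod_j\lambda_{F_{A_j}}(z_j)\prod_e\frac{s_e}2.
\end{equation}
Here $e$ runs over the edges joining different blocks, and $s$ is induced by the ordering $A_1,\dots,A_k$.

\begin{lem}\label{lie}
Let $z$ be a Lie element of degree $A$. If $F$ is disconnected, then $\lambda_F(z)=0$. If $F$ is the chain $v_1\to\dots\to v_k$, then $\lambda_F(z)$ is the coefficient of $x_{v_1}\cdots x_{v_k}$ in $z$.
\end{lem}

\begin{proof}
We use induction on $|A|$, and may assume that $z=[z',z'']$ with degrees $B,B'$. If $F_B$ or $F_{B'}$ is disconnected, then $\lambda_F(z)=0$ by \eqref{product}. Otherwise at most one edge joins $B$ and $B'$. If there is none, the two terms of the commutator cancel. If there is one, then $F$ is connected and $\lambda_F(z)=\pm\lambda_{F_B}(z')\lambda_{F_{B'}}(z'')$, with the plus sign when the edge goes from $B$ to $B'$. For a chain, the coefficient of the word satisfies the same recursion.
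\end{proof}

\begin{thm}\label{TheoremC}
For every rooted tree $T$, aligned or not, \eqref{JSmain} is a formal identity.
\end{thm}

\begin{proof}
For an aligned tree let $\sigma^\pm(T)$ be the expectation of $\prod_es_e/2$ in the random ordering which defines $G_T^\pm$. The orderings induced on disjoint sets of vertices are independent. So \eqref{plemelj} gives, for any $T$,
\begin{equation}\label{sigma}
G_T^\pm=\sum_{Q\ {\rm admissible}}\ \prod_{C\in Q}\sigma^\pm(T_C)\ G^{\rm pv}_{T/Q}.
\end{equation}
Expand both sides of \eqref{JSmain} in this way. On each side the coefficient of $G^{\rm pv}_{T/Q}$ is a product over the blocks of $Q$. It is therefore enough to prove that, for aligned $T$,
\begin{equation}\label{key}
\sigma^+(T)=\sum_{P\ {\rm admissible}}\ \prod_{A\in P}\js(T_A)\ \sigma^-(T/P).
\end{equation}
We compute $\lambda_T(g_I)$ from the two products in \eqref{factor}. By the first, $g_I$ is the average of the words $x_{v_1}\cdots x_{v_n}$ along which $\phi^+$ is nonincreasing. Hence $\lambda_T(g_I)=\sigma^+(T)$.

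By the second, $g_I$ is a sum over all partitions $P$ of $I$. The term of $P$ is the average of $u_{A_1}\cdots u_{A_k}$ over the orderings of its blocks along which $\phi^-$ is nonincreasing. Apply \eqref{product}. If $P$ is not admissible, the result is zero by Lemma \ref{lie}. If $P$ is admissible, the result is the term of $P$ in \eqref{key}.
\end{proof}

The procedures of \cite{stoppa,fs} do not symmetrise. They push the rays to their position at $Z^-$, in some order, and arrive at a formal identity
\begin{equation}\label{any}
G_T^+=\sum_kc_kG^{s_k}_{T_k}.
\end{equation}
Here each $T_k$ is a contraction of $T$, and $s_k$ agrees with the rays of $Z^-$ on every edge whose ends have distinct phases. Let $I$ be aligned. Call a term of \eqref{any} \emph{singular} if it has at least two vertices, all with the same phase $\phi^-$. For a tree $T'$ with signs $s$, number the vertices $1,\dots,l$ so as to induce $s$, and put
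\[
\omega(T',s)=\lambda_{T'}\big((\log(e^{x_1}\cdots e^{x_l}))_{\{1,\dots,l\}}\big)\in\Q .
\]
These numbers do not depend on the charges. Up to sign they are Murua's coefficients \cite{murua}, as extended to all directed trees in \cite{kkkl}. For one edge $\omega=s/2$. For a chain with two edges, $\omega=1/3$ if the signs are equal and $\omega=-1/6$ otherwise.

\begin{cor}\label{singular}
For every expansion \eqref{any} of an aligned tree,
\[
\js(T)=\sum_{T_k\ {\rm a\ point}}c_k+\sum_{T_k\ {\rm singular}}c_k\,\omega(T_k,s_k).
\]
\end{cor}

\begin{proof}
By \eqref{sigma} the elements $G^-_{T/P}$ form a basis of $\V_T$. Let $\Lambda$ be the coefficient of $f_\beta$ in this basis. Theorem \ref{TheoremC} gives $\Lambda(G_T^+)=\js(T)$.

To compute $\Lambda(G^{s_k}_{T_k})$, number the vertices of $T_k$ so that $\phi^-$ is nonincreasing and the induced signs are $s_k$. This is possible because a directed forest has no cycles. The proof of Theorem \ref{TheoremC} uses $\phi^+$ only to order the vertices, so it applies to $T_k$ with this numbering in place of $\phi^+$. It gives $\Lambda(G^{s_k}_{T_k})=\lambda_{T_k}(u_{\{1,\dots,l\}})$, where $u$ is defined by \eqref{factor} with $g=e^{x_1}\cdots e^{x_l}$. Grouping the factors of equal phase already writes $g$ as the second product in \eqref{factor}. So $u_{\{1,\dots,l\}}$ vanishes if two phases differ, and otherwise it is the top component of $\log g$. Now apply $\Lambda$ to \eqref{any}.
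\end{proof}

The product $W_T\js(T)$ does not depend on the root. So if we multiply by $\alpha_r$ and sum over the roots, we obtain $\beta$ times the Joyce--Song contribution of $T$. This is the form in which the conjecture of \cite{stoppa} is phrased.

If $\phi^-(I_e)\ne\phi^-(I)$ for all edges, there are no singular terms. Suppose in addition that the rays of $Z^+$ define signs $s$ on all edges, and write $Z^-(\alpha_v)\overline{Z^-(\beta)}=M_v+iY_v$. Then Lemma \ref{test} gives $\js(T)=\chi_T^s(Y)$. This applies to the primitive case of \cite{fs}. The signed count of tropical types attached there to $T$ is thus independent of the labelling, and equals $0$ or $\pm1$.

\section{The large radius limit}\label{radiusSection}

Let $I$ be aligned, with $n$ elements and $\beta=\alpha_I$. For $Z\in\U$ put $\vartheta=\arg Z(\beta)$ and
\[
e^{-i\vartheta}Z(\alpha_v)=M_v+iY_v .
\]
Then $M_v>0$, $\sum M_v=|Z(\beta)|$ and $Y\in H$. Let $\xi$ be a vector of independent centred Gaussians of variances $M_v/2\pi$, conditioned to lie in $H$.

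\begin{thm}\label{TheoremD}
Uniformly for $R\geq1$ and $Z$ in a compact subset of $\U$, for all $T$ and $s$,
\begin{equation}\label{gauss}
G_T^s(Z)=\EE\big[\chi^s_T(\sqrt R\,Y+\xi)\big]f_\beta(Z)+O\big(R^{-1}e^{-2\pi R|Z(\beta)|}\big).
\end{equation}
In the setting of section \ref{tropicalSection}, take the random ends $b_v=(\sqrt R\,Y_v+\xi_v)/m_v$. Then, with the same uniformity,
\begin{equation}\label{gausssum}
\G_I^+(Z)=\EE\Big[\sum_{\Upsilon\in\Sc_0(I)}\mult(\Upsilon)\Big]f_\beta(Z)+O\big(R^{-1}e^{-2\pi R|Z(\beta)|}\big).
\end{equation}
\end{thm}

\begin{proof}
\textbf{Change of variables.} Put $\z_v=-e^{i\vartheta+\theta_v}$. We may integrate over lines $\Im\theta_v=\varphi_v$, where the $\varphi_v$ are small and realise the signs $s$. Let $p_v=\sinh\theta_v$ and $E_v=\cosh\theta_v=(1+p_v^2)^{1/2}$. Then
\[
X_{\alpha_v}=e^{-2\pi R(M_vE_v-iY_vp_v)},\qquad\rho(\z_v,\z_w)=\frac{E_v+E_w}{4\pi i(p_w-p_v)},\qquad\frac{d\z_v}{\z_v}=\frac{dp_v}{E_v}.
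\]
The contour of $p_v$ is the graph $\Im p=\tan\varphi_v\,(\cos^2\varphi_v+(\Re p)^2)^{1/2}$. Deform it linearly to the line $\Im p=\sin\varphi_v$. Both graphs are strictly increasing in $\varphi_v$, so the contours of adjacent vertices remain at a positive distance. They also stay in the image of the sector, where $|X_{\alpha_v}|\le e^{-cR|p_v|}$. So the integral does not change.

\smallskip\noindent\textbf{An exact formula.} Set $h=R^{-1/2}$ and $p_v=hx_v$. Then
\[
G^s_T=he^{-2\pi R|Z(\beta)|}\int\Phi_h(x)\,e^{2\pi i\sqrt R\,Y\cdot x}\prod_{v\to w}\frac1{2\pi i(x_w-x_v)}\,dx,
\]
where
\[
\Phi_h(x)=\rho(\z,\z_r)\prod_{v\to w}\frac{E_v+E_w}2\prod_v\frac1{E_v}\exp\Big(-\frac{2\pi M_vx_v^2}{1+E_v}\Big).
\]
For $e=(v\to w)$ we have $\sgn\Im(x_v-x_w)=s_e$ on our contours, and therefore
\[
\frac1{2\pi i(x_w-x_v)}=\int_\R\tfrac12(s_e+\sgn k_e)\,e^{-2\pi ik_e(x_w-x_v)}\,dk_e ,
\]
with absolute convergence. Write $\sum_ek_e(x_w-x_v)=\nu\cdot x$. Then $\nu\in H$ and $k_e=\nu(I_e)$, and $\prod dk_e$ is the measure $d\nu=\prod_{v\ne r}d\nu_v$. By Fubini we may integrate in $x$ first. There are no poles left, so the $x$ contours can be moved to the real axis. With $\widehat\Phi_h(\nu)=\int_{\R^I}\Phi_h(x)e^{-2\pi i\nu\cdot x}dx$, a translation in $H$ gives
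\begin{equation}\label{exact}
G^s_T=he^{-2\pi R|Z(\beta)|}\int_H\chi^s_T(\sqrt R\,Y+\nu)\,\widehat\Phi_h(\nu)\,d\nu .
\end{equation}

\smallskip\noindent\textbf{The estimate.} The function $\Phi_h(x)$ is smooth on $[0,1]\times\R^I$, and there $1\le E_v\le1+|x_v|$. So each of its derivatives in $(h,x)$ is bounded by a polynomial in $|x|$ times $\exp(-2\pi\sum M_vx_v^2/(2+|x_v|))$, locally uniformly in $Z$. By the mean value theorem, $\Phi_h-\Phi_0=O(h)$ in the Schwartz space. The same then holds for $\widehat\Phi_h-\widehat\Phi_0$, so this difference is $O(h)$ in $L^1(H)$. As $|\chi_T^s|\le1$, replacing $\widehat\Phi_h$ by $\widehat\Phi_0$ in \eqref{exact} costs $O(h^2e^{-2\pi R|Z(\beta)|})$.

Put $\rho_0=\rho(\z,-e^{i\vartheta})$. Then $\Phi_0=\rho_0\prod e^{-\pi M_vx_v^2}$ and $\widehat\Phi_0=\rho_0\prod M_v^{-1/2}e^{-\pi\nu_v^2/M_v}$. On $H$ the latter is $\rho_0|Z(\beta)|^{-1/2}$ times the density of $\xi$. Hence
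\[
G^s_T=\frac{\rho_0\,e^{-2\pi R|Z(\beta)|}}{\sqrt{R|Z(\beta)|}}\ \EE\big[\chi^s_T(\sqrt R\,Y+\xi)\big]+O\big(R^{-1}e^{-2\pi R|Z(\beta)|}\big).
\]
For the tree with one vertex this is the asymptotic expansion of $f_\beta$, and \eqref{gauss} follows.

The random ends satisfy $b_I=0$. They are almost surely general, because generality is invariant under a common translation of the $b_v$. For general $b$ the time $0$ is not a crossing time, so Lemma \ref{LemmaA}(2) gives $n_0(T)=\chi_T^{s^{\rm in}}(\sqrt R\,Y+\xi)$. Multiply \eqref{gauss} for $s=s^{\rm in}$ by $W_T$, sum over $T$, and use Lemma \ref{LemmaA}(3). This gives \eqref{gausssum}.
\end{proof}

Take $Z=Z^\tau$ with $\tau=t/\sqrt R$, and let $R\to\infty$. Then $M_v\to m_v$ and $\sqrt R\,Y_v\to tm_v(\mu_v-\mu_I)$. By Lemma \ref{LemmaA}, the expectation in \eqref{gausssum} tends to the expected weighted number of curves in $\Sc_t(I)$ for the centred ends $b_v=\xi_v/m_v$. For $n\ge2$ this function of $t$ has the limits $0$ and $\Nt(I)$ at $-\infty$ and $+\infty$.

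\begin{rmk}
The limits $R\to\infty$ and $Z\to Z^0$ do not commute. At $Z^0$ we have $Y=0$. For a tree of nonzero weight, the signs on the two sides of the wall are opposite, and $\chi_T^{-s}(\xi)=(-1)^{n-1}\chi^s_T(-\xi)$. So for odd $n$ we get $\G_I^+(Z^0)-\G_I^-(Z^0)=O(R^{-1}e^{-2\pi R|Z^0(\beta)|})$, whatever the value of $\Nt(I)$. On the wall, therefore, the other terms of \eqref{main} cannot in general be neglected against $\Nt(I)f_\beta$.
\end{rmk}

\begin{exm}
In the setting of \cite{fs} take $\z=0$ and
\[
T=\{\gamma\to\eta\to2\gamma\to2\eta\to\gamma\to\eta\}.
\]
By Lemma \ref{lie}, $\js(T)$ is the coefficient of the corresponding word in $\log g_=$. The factor in \eqref{S} vanishes at the second and fourth edges. So the only contribution comes from cutting the word at both of these. Each of the three pieces has coefficient $1$, and $\js(T)=1/3$.

Now apply \eqref{gauss} at $Z=Z^-$. The other three edges have $s_e=1$ and $Y(I_e)>0$, so their factors tend to $1$. The second and fourth have $s_e=-1$ and $Y(I_e)=0$, and $M(I_e)/M(I)$ equals $3/4$ and $1/4$ for them. The two variables $\xi(I_e)$ thus have correlation $1/3$. The expectation tends to the probability that both are negative, so
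\[
\lim_{R\to\infty}\frac{G_T^+(Z^-)}{f_\beta(Z^-)}=\frac14+\frac1{2\pi}\arcsin\frac13\ \neq\ \js(T).
\]
\end{exm}

\section{$q$-deformation}\label{qSection}

Consider the quantum torus with product $\hat e_\alpha\hat e_{\alpha'}=q^{\frac12\bra\alpha,\alpha'\ket}\hat e_{\alpha+\alpha'}$. In place of the operator of \cite[Section 4]{fs}, which does not preserve automorphisms, we use the linear integral equation of Alexandrov, Manschot and Pioline \cite{amp}. Its relation to the quantum Riemann--Hilbert problem is explained in \cite{ab}. Its iterative solution is a sum of the symmetrised integrals $G_C$ over chains $C=\{v_1\to\dots\to v_n\}$. Up to a factor depending only on the charges, the weights are
\[
\widehat W_C=(q^{\frac12}-q^{-\frac12})^{1-n}\,q^{\frac12\sum_{a<b}\bra\alpha_{v_a},\alpha_{v_b}\ket}.
\]
In the setting of section \ref{tropicalSection} put $\widehat\G^\pm_I=\sum_C\widehat W_CG^\pm_C$, summing over all $n!$ chains on $I$. Put also
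\[
\widehat N^{\rm trop}(A)=\sum_{\Upsilon\in\Sc(A)}\prod_V\big[\bra\alpha_{A_V},\alpha_{B_V}\ket\big]_q,\qquad[k]_q=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}}.
\]
In the setting of \cite{fs} these are counts with Block--G\"ottsche multiplicities \cite{bg}.

\begin{thm}
For all $R>0$ and $Z\in\U$,
\[
\widehat\G^+_I(Z)=\sum_{P\ {\rm aligned}}\ \prod_{A\in P}\widehat N^{\rm trop}(A)\ \widehat\G_P^-(Z).
\]
\end{thm}

\begin{proof}
The blocks of an admissible partition of a chain are intervals, and $\widehat W_C=\widehat W_{C/P}\prod_{A\in P}\widehat W_{C_A}$. Apply this to the partition $\{A_V,B_V\}$ at the last vertex of a curve $\Upsilon$. By \eqref{epsrec}, the two orders of these blocks together contribute the factor $[\bra\alpha_{A_V},\alpha_{B_V}\ket]_q$. By induction,
\[
\sum_C\widehat W_C\,\eps(C,\Upsilon)=\prod_V\big[\bra\alpha_{A_V},\alpha_{B_V}\ket\big]_q .
\]
Multiply \eqref{flow} for $t\gg0$ by $\widehat W_C$ and sum over $C$. This gives the claim with $G^{\rm in},G^{\rm out}$ in place of $G^+,G^-$.

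It remains to compare the two prescriptions. Fix $P$, and order its blocks within each sector so that $\mu$ is nonincreasing. We claim that $\sum_C\widehat W_CG^s_C$, summed over the chains on $P$ with the induced signs, does not depend on the ordering. Any two such orderings are related by transpositions of consecutive blocks $A,B$ with $\mu_A=\mu_B$. A transposition affects only the chains in which $A$ and $B$ are adjacent. These come in pairs, one containing $A\to B$ and the other $B\to A$ in the same position. By \eqref{res} the two integrals change by opposite amounts. The two weights are equal, because $\bra\alpha_A,\alpha_B\ket=0$ by \eqref{transverse}. This proves the claim.

The ordering which defines $G^{\rm out}$ is of this kind, and so are all those over which $G^-$ is averaged. The same argument, with $\mu$ nondecreasing, applies to $G^{\rm in}$ and $G^+$.
\end{proof}

\end{document}
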